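# Almost-sure coverability in broadcast and shared-register networks is EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $N$ identical finite-state processes that communicate by reconfigurable broadcasts or through a shared register, under a random scheduler. Does some process reach a target state with probability one, for all large $N$? Since 2016 this problem has been known to be PSPACE-hard and in EXPSPACE. We prove that it is EXPSPACE-complete, which refutes a published PSPACE bound. We also determine the growth of the cut-off, the size from which the answer no longer depends on $N$. For $n$ states the worst case is $2^{2^{\Theta(n)}}$. For $n$ states and a large fixed number $k$ of messages it is $2^{n^{\Theta(k)}}$, and the problem is then PSPACE-complete.

## 1. Introduction

We study networks of identical finite automata in two standard models: broadcasts over an arbitrarily changing topology [8], and reads and writes on a shared register without locks [9].

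Whether some process *can* reach a target state is well understood. For broadcast networks this is decidable in polynomial time [7]. Bertrand, Bouyer and Majumdar [4] showed that linearly many processes and quadratically many steps suffice. They asked how cut-offs behave in probabilistic extensions, and how the number of processes trades off against the length of a run.

The basic probabilistic question is whether some process reaches the target *with probability one* under a random scheduler. Call a network size $N$ **good** if this holds, and **bad** otherwise. The **cut-off** is the least $K\ge1$ such that all $N\ge K$ are good (a *positive* cut-off) or all $N\ge K$ are bad (a *negative* cut-off). The **almost-sure coverability problem** asks whether the cut-off is positive.

### Previous results

- Bouyer, Markey, Randour, Sangnier and Stan [5] proved that register protocols always have a cut-off, and that it is at most doubly exponential. They showed that the problem is PSPACE-hard and in EXPSPACE. Their examples have exponential negative cut-offs and linear positive cut-offs.
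- Balasubramanian and Weil-Kennedy [3] transferred the EXPSPACE upper bound to broadcast networks.
- Balasubramanian, Guillou and Weil-Kennedy [1] claimed PSPACE-completeness for both models. An erratum [2] reports a mistake, found by Waldburger, in the proof of the exponential bound on which that claim rests.

To our knowledge, both the complexity gap and the cut-off gap have remained open.

### New results

Theorems 1–3 hold in both models. A *letter* is a message or a register value. Logarithms are in base 2.

**Theorem 1.** Almost-sure coverability is EXPSPACE-complete. So is deciding whether all sizes are good.

**Theorem 2.** Let $\kappa^+(n,k)$ and $\kappa^-(n,k)$ be the largest positive and negative cut-offs of protocols with at most $n$ states and $k$ letters. Put $h=\min(n,k)$. For $h$ above an absolute constant,
$$\log\log\kappa^\pm(n,k)=\Theta\big(h\log(2n/h)\big).$$
Thus the worst cut-off of either sign is $2^{2^{\Theta(n)}}$ for unrestricted alphabets, and $2^{n^{\Theta(k)}}$ when $k\le\sqrt n$.

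**Theorem 3.** For protocols with at most $k$ letters, where $k$ is fixed, almost-sure coverability is decidable in space $n^{2k+O(1)}$. It is PSPACE-complete for every $k\ge24$. The exponent must grow linearly in $k$: for $k=9m+15$ with $m\ge1$, the problem is not decidable in space $O(z^{m/3})$, where $z$ is the input length.

Since PSPACE $\ne$ EXPSPACE, Theorem 1 shows that the claim of [1] cannot be repaired. The exponential bound behind it is also false (Corollary 12). Section 7 adds a short result on the trade-off question of [4], and corrects an NP upper bound stated there.

### The idea

In both models, extra processes can imitate any process without being noticed. A run can therefore certify only *lower* bounds on numbers of processes. This seems to rule out the exact counters needed for a Lipton-style construction [12].

However, a size is bad when some reachable configuration *cannot* reach the target, and this second condition can certify *upper* bounds. If a pool has at most $T$ processes and $T$ distinct ones are heard, then nothing in the pool has gone unnoticed. We use this to turn a clock of period $T$ into exact counters bounded by $T$, and those counters into a clock of period about $T^d$.

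The level-by-level growth follows Lipton. Using the target state to punish an unintended population already appears in [5], and Czerner [6] checks populations level by level, with restarts, in population protocols. Our upper bound is a Rackoff argument [13] with the thin vectors of Künnemann et al. [11], but its induction is on letters rather than states.

## 2. The models

A *protocol* has a set $Q$ of $n$ states, an alphabet $\Sigma$ of $k$ letters, an initial state $q_0$, a target state $q_f$, and transitions $p\xrightarrow{!a}q$ and $p\xrightarrow{?a}q$ with $a\in\Sigma$.

**Broadcast semantics** (as in [1, 3]). A configuration is a multiset $C$ of states, one per process. In a step, one process takes a transition labelled $!a$. Simultaneously, any set of other processes, possibly empty, each take one transition labelled $?a$.

**Register semantics** (as in [5]). A configuration is a pair $(C,a)$, where $a$ is the register value. In a step, one process either takes a transition $!b$, which writes $b$, or a transition $?a$, which reads the current value. The protocol also specifies an initial value. The non-blocking conditions of [5] can be met by adding read self-loops, which affects nothing below.

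The initial configuration of size $N\ge1$ has $N$ processes in $q_0$. The scheduler gives each possible step a positive probability that depends only on the current configuration. A configuration with no possible step stays put.

Transitions leaving $q_f$ do not affect the probability of reaching it, so we assume there are none. A configuration is **live** if it can reach a configuration containing $q_f$, and **dead** otherwise. For each $N$ the Markov chain is finite, so:

> $N$ is bad if and only if a dead configuration is reachable from the initial configuration of size $N$.

Adding processes to a live configuration keeps it live. Moreover, an extra process can **shadow** a process in the same state without affecting the others. In the register semantics it repeats each step immediately. In the broadcast semantics it receives the same messages, and repeats each broadcast with no receivers.

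The following translation is essentially that of [3]. It lets us prove lower bounds for broadcasts only and upper bounds for registers only.

**Lemma 4.** From a broadcast protocol with $n$ states and $k$ letters, one can compute in logarithmic space a register protocol of linear size, with $2n$ states, $k+1$ letters and the same bad sizes.

*Proof.* Add a letter $\#$, which is the initial register value, and a copy $\hat q$ of each state $q$. Replace each transition $p\xrightarrow{\alpha}q$ by $p\xrightarrow{\alpha}\hat q$, and add $\hat q\xrightarrow{!\#}q$ for every $q$. Let $\pi$ erase hats and forget the register. For a configuration $C$ without hats, we have three facts.

1. If $C\to^*C'$, then $(C,\#)\to^*(C',\#)$. To simulate a step, the sender writes, the receivers read, and then they all write $\#$.
2. If $(C,\#)\to^*\gamma$, then $C\to^*\pi(\gamma)$. Cut the run before each write. A block that starts by writing $\#$ contains no read and does not change the image under $\pi$. In any other block the writer and the readers are pairwise distinct, since hatted states cannot read. That block projects to one broadcast step.
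3. If $(C,\#)\to^*\gamma$, then $\gamma\to^*(\pi(\gamma),\#)$. Let all hatted processes write $\#$. If the register is not already $\#$, its last writer is one of them.

If $C$ is reachable and dead, then $(C,\#)$ is reachable by (1) and dead by (2). If $\gamma$ is reachable and dead, then $\pi(\gamma)$ is reachable by (2) and dead by (3) and (1). ∎

## 3. Urn programs

An *urn program* has urns $0,\dots,u-1$, where $u\ge2$. It is a finite directed graph with an initial and a final vertex. Each edge carries one instruction:

- $\mathrm{move}(i,j)$, with $i\ne j$, moves a ball from urn $i$ to urn $j$, and blocks if urn $i$ is empty;
- $\mathrm{empty}(i)$ blocks unless urn $i$ is empty;
- $\mathrm{tick}$ does nothing.

A *computation with $T\ge1$ balls* starts at the initial vertex with all balls in urn 0. It *accepts* if it ends at the final vertex. The size $|A|$ of a program $A$ is its number of vertices and edges.

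**Lemma 5.** For each $d\ge2$ there is a program $D_d$ of size $O(d)$, with urns $0,\dots,d$, that has exactly one accepting computation with $T$ balls. This computation has $\binom{T+d}{d}$ ticks.

*Proof.* The program repeats the following loop.

1. Tick.
2. Test urns $0,1,\dots$ in turn to find the least nonempty urn $j$. If $j=d$, accept.
3. Move one ball from urn $j$ to urn $j+1$. If $j>0$, move all remaining balls of urn $j$ to urn 0.

This is deterministic and needs $O(1)$ edges for each $j$. Let $x_j$ be the content of urn $j$. Each iteration replaces $(x_d,\dots,x_1)$ by its lexicographic successor among the vectors in $\mathbb N^d$ of sum at most $T$. The program starts at the first such vector and accepts at the last. There are $\binom{T+d}{d}$ of them. ∎

To save letters, we express all instructions using five partial maps on $\mathbb Z/u\mathbb Z$:
$$\mathsf{id}:c\mapsto c,\qquad \mathsf{clr}:c\mapsto0,\qquad \mathsf{rot}:c\mapsto c-1,\qquad \mathsf{mov}:0\mapsto1,\qquad \mathsf{nz}:c\mapsto c\ \ (c\ne0).$$
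Here $\mathsf{mov}$ is defined only at 0, and $\mathsf{nz}$ only away from 0.

Call the urn of a ball its *colour*. The **sweep** $(f,g)$ applies $f$ to the colour of one ball and $g$ to the colours of all the others. It is executable when the first ball can be chosen so that all these values are defined. Put
$$\mathrm{Clear}=(\mathsf{clr},\mathsf{clr}),\quad \mathrm{Rot}=(\mathsf{rot},\mathsf{rot}),\quad \mathrm{Mov}=(\mathsf{mov},\mathsf{id}),\quad \mathrm{Test}=(\mathsf{nz},\mathsf{nz}).$$
Reading from left to right, we have
$$\mathrm{empty}(i)=\mathrm{Rot}^i\;\mathrm{Test}\;\mathrm{Rot}^{u-i},\qquad \mathrm{move}(i,j)=\mathrm{Rot}^i\,(\mathrm{Mov}\;\mathrm{Rot})^{(j-i)\bmod u}\,\mathrm{Rot}^{u-j}.$$
Indeed, $\mathrm{Rot}^i$ brings urn $i$ to position 0. Each $\mathrm{Mov}\;\mathrm{Rot}$ carries one ball to the next urn and brings that urn to position 0. The total number of rotations is a multiple of $u$.

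The *sweep form* of $A$ is obtained by making these substitutions and adding a new initial vertex, with a Clear edge to the old one. It has size $O(u|A|)$. From **any** initial colouring of $T$ balls, its accepting computations correspond to those of $A$ with $T$ balls, and have the same numbers of ticks.

## 4. The main construction

Fix $m\ge1$ and $d\ge2$. Define
$$T_0=2d^2,\qquad T_i=\binom{T_{i-1}+d}{d}\quad(1\le i\le m),\qquad N^*=m+3+\sum_{i=0}^mT_i .$$
Since $T_i\ge(T_{i-1}/d)^d$, induction gives $T_i\ge d^2\,2^{d^i}$. In particular,
$$N^*>T_m\ge2^{d^m}.\tag{1}$$

**Theorem 6.** Let $A$ be an urn program with $u$ urns and no ticks. There are broadcast protocols $P^-$ and $P^+$, with $O(md^2+u|A|)$ states and transitions and at most $9m+14$ letters, such that:

- If $A$ does not accept with $T_m$ balls, all sizes are good for both protocols.
- If $A$ accepts with $T_m$ balls, the bad sizes of $P^-$ are exactly the $N\ge N^*$, and the only bad size of $P^+$ is $N^*$.

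The protocols are computable in logarithmic space from $A$ and from $u,m,d$ in unary.

### 4.1 The protocols

Put $A_1=\dots=A_m=D_d$ and $A_{m+1}=A$. We write $\varepsilon$ for the broadcast of a special letter that nobody can receive. A process leaving $q_0$ takes one of the roles below. It keeps that role unless it enters $q_f$.

**Waiters.** The transitions are
$$q_0\xrightarrow{!\mathit{join}}\mathit{wait},\qquad \mathit{wait}\xrightarrow{\varepsilon}q_f,\qquad \mathit{wait}\xrightarrow{?\mathit{done}_{m+1}}\mathit{off}.$$
The protocol $P^+$ also has $\mathit{off}\xrightarrow{!\mathit{dup}}\mathit{off}$ and $\mathit{off}\xrightarrow{?\mathit{dup}}q_f$. This is the only difference between $P^+$ and $P^-$.

**Balls of level $i$, for $1\le i\le m+1$.** For each urn $c$ of $A_i$, and each of the five maps $f$ that is defined at $c$, there are transitions
$$q_0\xrightarrow{?\mathit{join}}\mathit{idle}_i(0),\qquad \mathit{idle}_i(c)\xrightarrow{?\mathit{go}_i}\mathit{armed}_i(c),\qquad \mathit{armed}_i(c)\xrightarrow{!f_i}\mathit{idle}_i(f(c)).$$
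The five letters $f_i$ are the *reports* of level $i$. A ball must receive $\mathit{go}_i$ between any two of its reports.

**Controllers of level $i$, for $0\le i\le m+1$.** The transitions common to all levels are
$$q_0\xrightarrow{?\mathit{join}}\mathit{start}_i,\qquad \mathit{start}_i\xrightarrow{!\mathit{dup}_i}\mathit{start}_i,\qquad \mathit{start}_i\xrightarrow{?\mathit{dup}_i}q_f,\qquad \mathit{end}_i\xrightarrow{!\mathit{done}_i}\mathit{start}_i .$$
Every state of the role, including those introduced next, also has an $\varepsilon$-transition to $\mathit{start}_i$, called a *reset*.

At level 0, a path of $T_0$ transitions $?\mathit{tick}_0$ leads from $\mathit{start}_0$ to $\mathit{end}_0$.

At level $i\ge1$, take the sweep form of $A_i$, with initial vertex $\mathit{start}_i$ and final vertex $\mathit{end}_i$. Label its tick edges $?\mathit{tick}_i$. Replace each sweep edge $(f,g)$ by a *gadget* with $O(1)$ fresh states, whose paths from source to target spell the words of
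$$\varepsilon\ (!\mathit{tick}_{i-1})^*\ ?\mathit{done}_{i-1}\ \ !\mathit{go}_i\ \ ?f_i\ !\mathit{tick}_{i-1}\ (?g_i\ !\mathit{tick}_{i-1})^*\ ?\mathit{done}_{i-1}.$$
Add one more gadget, the **audit**, from $\mathit{start}_i$ to $q_f$:
$$\varepsilon\ (!\mathit{tick}_{i-1})^*\ ?\mathit{done}_{i-1}\ \ !\mathit{go}_i\ \ ?\mathsf{id}_i\ (?\mathsf{id}_i\ !\mathit{tick}_{i-1})^*\ ?\mathit{done}_{i-1}.$$
A *traversal* of a gadget goes from its source to its target without a reset. Between its two receptions of $\mathit{done}_{i-1}$, a sweep traversal receives as many reports as it sends ticks. An audit traversal receives one more.

There are $m+1$ letters $\mathit{tick}_i$, $m+2$ letters $\mathit{done}_i$, $m+2$ letters $\mathit{dup}_i$, and $6(m+1)$ reports and letters $\mathit{go}_i$. With $\mathit{join}$, $\mathit{dup}$ and the special letter, this gives $9m+14$. The size and computability claims are immediate.

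### 4.2 With the right population, nobody can cheat

A configuration is **exact up to level $i$** if it has exactly one level-$j$ controller for each $0\le j\le i$, and exactly $T_{j-1}$ level-$j$ balls for each $1\le j\le i$. For a run we use the same term, counting all processes that ever take these roles.

**Lemma 7.** Consider a run from an initial configuration.

(a) If the run is exact up to level $i\le m$, then at least $T_i$ broadcasts of $\mathit{tick}_i$ occur between any two broadcasts of $\mathit{done}_i$.

(b) Let $1\le i\le m+1$. Suppose the run is exact up to level $i-1$ and has exactly one level-$i$ controller. Then in every traversal of a level-$i$ gadget, the reports received come from distinct balls. There are at least $T_{i-1}$ of them, and at least $T_{i-1}+1$ for the audit.

(c) If the run is exact up to level $m+1$ and $\mathit{done}_{m+1}$ is broadcast, then $A$ accepts with $T_m$ balls.

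*Proof.* We use induction on the level. Statement (a) is clear for $i=0$.

Assume (a) for $i-1$, and consider a traversal as in (b). At least $T_{i-1}$ broadcasts of $\mathit{tick}_{i-1}$ occur between its two receptions of $\mathit{done}_{i-1}$. Only the level-$i$ controller sends this letter, so it receives the stated number of reports. All these reports follow its broadcast of $\mathit{go}_i$, and no further $\mathit{go}_i$ is sent during the traversal. Each ball can therefore report at most once in this interval. This proves (b) for $i$.

Now suppose the run is exact up to level $i$, so there are exactly $T_{i-1}$ level-$i$ balls. Consider the interval between the $\mathit{go}_i$ of a sweep traversal and the end of that traversal. By the previous paragraph, **every ball reports exactly once in this interval, and the controller receives every report**. At the end all balls are idle, and they cannot move until the next $\mathit{go}_i$.

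Consider a broadcast of $\mathit{done}_i$, and the controller's last visit to $\mathit{start}_i$ before it. After that visit the controller goes to $\mathit{end}_i$ without a reset. Its first traversal is Clear, which leaves all balls idle with colour 0, whatever happened earlier. Each later traversal performs its sweep exactly, and colours do not change in between. So the controller follows an accepting computation of $A_i$ with $T_{i-1}$ balls.

For $i=m+1$ this proves (c). For $i\le m$, Lemma 5 shows that the controller has received $T_i$ ticks since that visit. Each broadcast of $\mathit{done}_i$ returns it to $\mathit{start}_i$, so (a) follows. ∎

### 4.3 A surplus can always be detected

Lost messages must not be able to disable the audit. This is the purpose of the resets.

An **$i$-round** is a sequence of steps by controllers and balls of levels at most $i$, in which we also allow the level-$i$ controller to take $?\mathit{tick}_i$ transitions without a sender. We require that:

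- it takes exactly $T_i$ such transitions (none if $i=m+1$);
- no process enters $q_f$;
- the last step broadcasts $\mathit{done}_i$.

**Lemma 8.** Let $C$ be any configuration that is exact up to level $i$.

(a) There is an $i$-round from $C$ if $i\le m$. There is also one if $i=m+1$ and $A$ accepts with $T_m$ balls.

(b) If $i\le m$, and $C$ has a level-$(i+1)$ controller and more than $T_i$ level-$(i+1)$ balls, then $C$ is live.

*Proof.* For $i=0$, statement (a) holds by resetting the controller and following its path. Assume (a) for some $i\le m$. We prove (a) for $i+1$ and (b) for $i$. An $i$-round preserves exactness, so $i$-rounds can be repeated at will. Below, each additional broadcast is received only by the processes named.

First reset the level-$(i+1)$ controller, and let each armed level-$(i+1)$ ball report $\mathsf{id}$. All these balls are now idle.

Suppose the controller is at the source of a gadget for $(f,g)$, and this sweep is executable on $T_i$ idle balls. The gadget can be traversed as follows.

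1. The controller takes the $\varepsilon$-transition. Run an $i$-round, with the controller supplying the ticks from its loop and receiving the final $\mathit{done}_i$.
2. The controller broadcasts $\mathit{go}_{i+1}$ to the balls.
3. Run a second $i$-round. Whenever it needs a tick, a new ball reports to the controller, which then supplies the tick. The first ball reports $f$ and the others report $g$. The controller receives the final $\mathit{done}_i$.

The second round needs exactly $T_i$ ticks. So this schedule performs the sweep and leaves the balls idle. Follow an accepting computation of the sweep form of $A_{i+1}$ in this way, and then broadcast $\mathit{done}_{i+1}$. This is an $(i+1)$-round, by Lemma 5 when $i<m$, and because $A$ has no ticks when $i=m$.

With $T_i+1$ idle balls, the same schedule traverses the audit, using one extra report after step 2. This proves (b). ∎

### 4.4 Proof of Theorem 6

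**Suppose $N$ is bad.** Take a run from the initial configuration to a dead configuration $C$. No process enters $q_f$, so the run and $C$ have the same number of processes in each role.

No process of $C$ is in $q_0$ or $\mathit{wait}$, since it could reach $q_f$ on its own. The first step of the run created a waiter. That waiter is now in $\mathit{off}$, so $\mathit{done}_{m+1}$ was broadcast.

For $i\ge1$, a broadcast of $\mathit{done}_i$ is preceded by a traversal of the level-$i$ Clear gadget, and hence by a broadcast of $\mathit{done}_{i-1}$. So every level has a controller, and a gadget was traversed at every level $i\ge1$. Two controllers of the same level could reset and use $\mathit{dup}_i$ to reach $q_f$. Hence each level has exactly one.

Thus $C$ is exact up to level 0. Suppose it is exact up to level $i\le m$. By Lemma 7(b) it has at least $T_i$ balls of level $i+1$. Since it is dead, Lemma 8(b) shows that it has at most $T_i$. By induction, $C$ is exact up to level $m+1$.

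By Lemma 7(c), $A$ accepts with $T_m$ balls. The controllers and balls number $N^*-1$, and there is a waiter, so $N\ge N^*$. In $P^+$, two processes in $\mathit{off}$ would make $C$ live, so there $N=N^*$.

**Conversely, suppose $A$ accepts with $T_m$ balls.** Let $N\ge N^*$, with $N=N^*$ in the case of $P^+$. One process broadcasts $\mathit{join}$, and $N^*-1$ others receive it and take roles that make the configuration exact up to level $m+1$. Any remaining processes become waiters. Run an $(m+1)$-round, and let all waiters receive its last broadcast.

We claim that the resulting configuration is dead. No process is in $q_0$ or $\mathit{wait}$, so every extension of the run is exact up to level $m+1$. Receiving $\mathit{dup}_i$ needs two level-$i$ controllers. Receiving $\mathit{dup}$ in $P^+$ needs two waiters. Traversing a level-$i$ audit needs $T_{i-1}+1$ balls, by Lemma 7(b). So no transition into $q_f$ can ever be taken. ∎

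## 5. Upper bounds

This section uses the register semantics. Put
$$\Phi(i,j)=\sum_{t=0}^{j}\binom it,\qquad \Lambda=2k\,(n+1)!,\qquad B(i,j)=\Lambda^{\Phi(i,j)},$$
with $\Phi(i,-1)=0$. For $j\ge0$ we have $\Phi(i,j)=1+\sum_{r<i}\Phi(r,j-1)$. Hence
$$B(i,j)=\Lambda\prod_{r=0}^{i-1}B(r,j-1).\tag{2}$$

For $S\subseteq Q$, let $W(S)$ be the set of letters written by transitions whose source is in $S$. In the next lemma, a configuration may have infinitely many processes in a state. We write $C|_R$ for the restriction of $C$ to $R$.

**Lemma 9.** Let $S\subseteq Q$, $i=|Q\setminus S|$ and $j\ge|\Sigma\setminus W(S)|$. Suppose $(C,a)$ is live and $C$ is infinite exactly on $S$. Then $(C',a)$ is live for some $C'\le C$ with $|C'|\le B(i,j)$.

*Proof.* We use induction on $j$; the argument also covers the base case $j=0$. Put $M_r=B(r,j-1)$ and $\Pi=M_0\cdots M_{i-1}$. The sequence $M_r$ is nondecreasing and at least 1.

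**Thin vectors.** A vector on $R\subseteq Q\setminus S$ is *thin* if its sorted entries $x_0\le x_1\le\cdots$ satisfy $x_r<M_r$ for all $r$. There are at most $n!\,\Pi$ thin vectors on $R$, and each has sum at most $n\Pi$.

To *trim* $R$ for a multiset $X$, sort its states by their $X$-values and keep the longest thin prefix. If $r$ states are kept, every removed state $q$ satisfies $X(q)\ge M_r$.

**Following a run.** Fix a run $(C_t,a_t)_t$ from $(C_0,a_0)=(C,a)$ to a configuration containing $q_f$. We define sets $R_0\supseteq R_1\supseteq\cdots$ and write $S_t=Q\setminus R_t$. Obtain $R_0$ by trimming $Q\setminus S$ for $C_0$. If step $t$ moves a process from $p$ to $p'$, put
$$R_t'=\begin{cases}R_{t-1}&\text{if }p\in R_{t-1},\\ R_{t-1}\setminus\{p'\}&\text{if }p\in S_{t-1},\end{cases}$$
and obtain $R_t$ by trimming $R'_t$ for $C_t$.

Let $\tau$ be the first time at which $C_\tau(q_f)>0$ or $W(S_\tau)\ne W(S)$. We choose a number $M$ and a multiset $Z$ such that $(Z,a_\tau)$ is live, $|Z|\le M$, and $Z\le C_\tau$ on $R_\tau$.

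- If $C_\tau(q_f)>0$, take $M=1$ and let $Z$ be one process in $q_f$.
- Otherwise $W(S_\tau)\supsetneq W(S)$, so $j\ge1$ and $|R_\tau|<i$. Make $C_\tau$ infinite on $S_\tau$ and apply the induction hypothesis. This gives $Z$ with $M=M_{|R_\tau|}$.

In both cases $M\le\Pi$. Since $|R_t|\ge|R_\tau|$ for $t\le\tau$, we also have
$$C_t(q)\ge M\quad\text{for every state $q$ removed by trimming at a time } t\le\tau.\tag{3}$$

**Prices.** The *view* at time $t\le\tau$ is $(R_t,\,C_t|_{R_t},\,a_t)$. Its *price* is the least $|E|$ such that
$$(C_t|_{R_t}+Y+E,\ a_t)\ \text{ is live},$$
where $E$ is a multiset over $S$ and $Y$ is a multiset over $S_t$ with $|Y|\le M$. The price depends only on the view. At time $\tau$ it is 0: take $Y=Z|_{S_\tau}$.

We claim that the price at time $t-1$ is at most the price at time $t$ plus one. Take witnesses $Y,E$ for time $t$, and let $Y'$ be the restriction of $Y$ to $Q\setminus R'_t$. By (3), the configuration
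$$\gamma=(C_t|_{R'_t}+Y'+E,\ a_t)$$
is live. Let step $t$ go from $p$ to $p'$.

- Suppose $p\in R_{t-1}$. The same step is possible from $(C_{t-1}|_{R_{t-1}}+Y'+E,\ a_{t-1})$. It leads to $\gamma$, possibly with an extra process. So $Y',E$ are witnesses for time $t-1$.
- Suppose $p\in S_{t-1}$. Then $C_{t-1}$ and $C_t$ agree on $R'_t$. Form $Y''$ from $Y'$ by putting all its processes in $p'$ back in $p$. This is a multiset over $S_{t-1}$ of size at most $M$. From register value $a_{t-1}$, these processes can take the transition one after another, which restores $Y'$. If the transition writes a letter $b$, then $b\in W(S_{t-1})=W(S)$, because $t-1<\tau$. In that case add to $E$ one process that writes $b$; this sets the register correctly even when $Y'(p')=0$. Again we reach $\gamma$, possibly with extra processes.

This proves the claim.

**Conclusion.** By the claim, every integer between 0 and the price at time 0 is the price of some view. The sets $R_t$ take at most $n+1$ values, so there are at most $k(n+1)!\,\Pi$ views. The price at time 0 is smaller than this number.

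Take witnesses $Y,E$ for time 0, and put $C'=C|_{R_0}+Y+E$. Then $(C',a)$ is live. We have $C'\le C$, by (3) and because $C$ is infinite on $S$. Finally, by (2),
$$|C'|\le n\Pi+\Pi+k(n+1)!\,\Pi\le\Lambda\Pi=B(i,j).\qquad∎$$

Put $B=B(n,k)$. Taking $S=\emptyset$ shows that **every live configuration contains a live configuration with at most $B$ processes and the same register value**. The step from this to a cut-off follows the symbolic-graph arguments of [7, 5, 1]. We give a direct proof.

**Lemma 10.** Put $V=k\,n^{2n}(nB)^n$ and $K=nB+2n+2nV$. If some $N\ge nB$ is bad, then every $N'\ge K$ is bad. Hence the cut-off exists and is at most $K$.

*Proof.* Take a run with $N$ processes from the initial configuration to a dead $(C,a)$. The set $H=\{q:C(q)\ge B\}$ is nonempty. Every $(C',a)$ that agrees with $C$ outside $H$ is dead, because any sub-multiset of $C'$ of size at most $B$ is contained in $C$.

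Call a process *heavy* if it ends in $H$, and *light* otherwise. There are fewer than $nB$ light processes. For each state $q$ visited by a heavy process, let $\mathrm{first}(q)$ and $\mathrm{last}(q)$ be the first and last times at which a heavy process is in $q$. Choose a heavy process witnessing each of these times. Call these at most $2n$ processes *guides*.

The chosen times include both ends of the run and cut it into at most $2n$ segments. If a heavy process moves from $p$ to $p'$ within a segment $[t_1,t_2]$, then
$$\mathrm{first}(p)\le t_1\qquad\text{and}\qquad\mathrm{last}(p')\ge t_2.\tag{4}$$

Delete the heavy processes that are not guides. Drop their reads, and keep their writes as *external* writes. A *snapshot* records the multiset of states of the light processes, the state of each guide, and the register. There are at most $V$ snapshots. By removing cycles, shorten each segment to at most $V$ steps without changing its first and last snapshots.

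Now realize each remaining external write $p\xrightarrow{!b}p'$ by a new process. It shadows the guide for $\mathrm{first}(p)$ up to that cut point, and waits in $p$. It performs the write when required. It then waits in $p'$ until the cut point $\mathrm{last}(p')$, and shadows the corresponding guide to the end. By (4), these events occur in the right order.

This gives a genuine run with at most $K$ processes. All guides and new processes end in $H$, so its last configuration is dead. Adding further shadows of a guide gives a reachable dead configuration of every larger size. ∎

From the definitions,
$$\log K=O\big(\Phi(n,k)\cdot n\log\Lambda\big).\tag{5}$$

## 6. Proofs of the main theorems

**Lemma 11.** For register protocols, both problems of Theorem 1 are decidable in space $\Phi(n,k)^2\cdot z^{O(1)}$, where $z$ is the input length.

*Proof.* The cut-off is positive exactly when $K$ is good. All sizes are good exactly when all $N\le K$ are good. To test a size $N\le K$, search for a configuration of that size that is reachable and not live. Configurations take $O(n\log K)$ bits, so Savitch's theorem and (5) give the bound. ∎

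### Theorems 1 and 3

The upper bounds follow from Lemmas 11 and 4, since $\Phi(n,k)\le\min(2^n,(n+1)^k)$.

For the lower bounds, fix a deterministic Turing machine that decides a language $L$ in space $s(\ell)\ge\ell$. We use the standard simulation by counter machines [10]: two counters encode the halves of the tape, and a third is auxiliary. From an input $w$ of length $\ell$, it produces in logarithmic space a deterministic three-counter machine of size $O(\ell)$. Started from zero, this machine loads $w$ and accepts exactly when $w\in L$. The sum of its counters never exceeds $2^{c\,s(\ell)}$, for an integer constant $c\ge2$.

Regard this machine as a program $A$ with four urns. Increment, decrement and zero test of counter $j$ become $\mathrm{move}(0,j)$, $\mathrm{move}(j,0)$ and $\mathrm{empty}(j)$. If $d^m\ge c\,s(\ell)$, then by (1), $A$ accepts with $T_m$ balls exactly when $w\in L$.

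By Theorem 6, the cut-off of $P^-$ is negative if $w\in L$, and all sizes are good otherwise. Lemma 4 gives the same conclusion for registers, with $9m+15$ letters. Deterministic space classes are closed under complement, so it remains to choose the parameters.

- For $s(\ell)=2^{p(\ell)}$ with $p$ a polynomial, take $d=2$ and $m=p(\ell)+c$. This gives EXPSPACE-hardness.
- For $s$ a polynomial, take $m=1$ and $d=c\,s(\ell)$. This gives PSPACE-hardness with 24 letters.
- For fixed $m$, the space hierarchy theorem provides a language $L$ decidable in space $\ell^m$ but not in space $o(\ell^m)$. Take $d=c\ell$. The resulting instance has length $z=O(\ell^2\log\ell)$. An algorithm using space $O(z^{m/3})$ would decide $L$ in space $o(\ell^m)$, a contradiction. ∎

### Theorem 2

*Upper bound.* Two letters that label exactly the same reads and writes can be identified. So we may assume $k\le4^{n^2}$, and then $\log\Lambda=O(n^2)$. Since $\Phi(n,k)\le(en/h)^h$, equation (5) gives
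$$\log\log K\le h\log(en/h)+O(\log n).$$
This is $O(h\log(2n/h))$, because $(2n/h)^h\ge2n$. For broadcasts, Lemma 4 replaces $(n,k)$ by $(2n,k+1)$, which changes only the constant.

*Lower bound.* Let $A$ be the one-vertex program, which accepts immediately. By Theorem 6, $P^-$ has negative cut-off $N^*$ and $P^+$ has positive cut-off $N^*+1$. In either semantics these protocols have at most $9m+15$ letters and at most $cmd^2$ states, for an absolute constant $c\ge3$.

For $h\ge8c$, choose
$$m=\lfloor h/(8c)\rfloor\ge1,\qquad d=\big\lceil\sqrt{2n/h}\,\big\rceil\ge2.$$
Then $d^2\le8n/h$, so $cmd^2\le n$. Also $9m+15\le24m\le k$. By (1),
$$\log\log N^*\ge m\log d\ge\frac{h}{32c}\log(2n/h).\qquad∎$$

### Covering from a given configuration

When the number of processes can be chosen freely, a quadratic covering length suffices [4]. From a given configuration the situation is very different.

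**Corollary 12.** There are broadcast protocols with $n$ states and $O(n)$ transitions that have a minimal live configuration of size $2^{2^{\Omega(n)}}$. Every run from that configuration to $q_f$ has length $2^{2^{\Omega(n)}}$.

*Proof.* Take $P^+$ with $d=2$ and the one-vertex program, so that $n=O(m)$. Let $C$ be a reachable dead configuration of size $N^*$, and choose $q$ with $C(q)\ge N^*/n$. By shadowing, $C+q$ is reachable. It is live, because $N^*+1$ is good.

Any minimal live $Z\le C+q$ has $Z(q)=C(q)+1$, since $C$ is dead. In a run from $Z$ to $q_f$, all processes but one must broadcast, since otherwise one of them could be deleted. ∎

Theorem 2 of [1] asserts that the set reachable from a cube (a product of intervals) is a union of cubes with at most exponential bounds. Reverse all transitions of the protocol above. The set reachable from the cube "at least one process in $q_f$" is then the set of live configurations of the original protocol. In any union of cubes describing this set, the minimal element $Z$ must be the lower corner of some cube. So that assertion is false.

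## 7. Covering with the fewest processes

In [4], protocols may have several initial states. The problem MinCover asks whether the target can be covered with exactly $N$ processes, for a given $N$. It is posed for the broadcast semantics above and for a *lossy* semantics, in which the topology is fixed and each broadcast reaches all neighbours or none. Every lossy run is also a run in the broadcast semantics.

Section 5 of [4] states that MinCover is NP-complete. The membership argument uses the quadratic length bound. However, that bound is proved for runs that may use up to $2|Q|$ processes, and it fails for a prescribed smaller number.

**Proposition 13.** MinCover is PSPACE-complete in both semantics. There are protocols with $O(s)$ states for which covering needs $s+1$ processes and, with exactly that many, at least $2^s$ steps.

*Proof.* If $N\ge2|Q|$, the problem is ordinary coverability by [4], which is in polynomial time. Otherwise configurations, including any topology, have polynomial size. So the problem is in PSPACE.

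For hardness, take a finite control graph with $s$ Boolean variables, initially 0. Each edge $e$ carries an instruction $(j,b,b')$, meaning "require that variable $j$ equals $b$, and set it to $b'$". Reachability of a final vertex is PSPACE-hard, since such programs directly encode linear bounded automata. Prefix the program with the instructions $(1,0,0),\dots,(s,0,0)$.

The protocol has $s+1$ components, each with one initial state. The first is the control graph, with each edge $e$ replaced by $!\mathit{req}_e\,?\mathit{ack}_e$ and with the final vertex as target. The component for variable $j$ has states $(j,0)$, which is initial, and $(j,1)$. For each edge $e$ labelled $(j,b,b')$, it has a path $?\mathit{req}_e\,!\mathit{ack}_e$ from $(j,b)$ to $(j,b')$.

The prefix forces every covering run to have a process in each component. With $s+1$ processes there is exactly one in each. Every request must then be answered before the next is sent, so the run simulates the program exactly. Conversely, every computation of the program can be simulated on a fixed star without losses, where unspecified receptions are self-loops as in [4]. This proves hardness in both semantics.

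For the length bound, use a binary counter. It has edges $v_j\xrightarrow{(j,1,0)}v_{j+1}$ and $v_j\xrightarrow{(j,0,1)}v_1$ for $1\le j\le s$, initial vertex $v_1$ and final vertex $v_{s+1}$. ∎

Thus reducing the number of processes by a constant factor can raise the covering length from quadratic to exponential.
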